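# Random-echo data generation for neural-network error mitigation: guaranteed labels at the optimal sampling cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neural network that mitigates quantum errors needs noise-free training labels, which cannot be computed for large circuits. Babukhin proposed to obtain them from echo evolution and showed numerically, for six spins, that the trained network often improves forward evolution. We give a method that uses the same forward and backward steps and has a proof of correctness for any number of qubits. Each step is followed by a random number of short echoes, and a weighted measurement outcome serves as the label. A network fitted to these labels is, up to a chosen error $\varepsilon$, the best of its architecture on forward evolution. For circuits of weakly noisy steps with $\lambda$ expected faults in total, one label of accuracy $\varepsilon$ costs $e^{(\pi^2+o(1))\lambda}$ shots at fixed $\varepsilon$, and $\varepsilon^{-2}\exp[(4+o(1))\sqrt{2\lambda\ln(1/\varepsilon)}]$ shots at fixed $\lambda$. Both exponents, including their constants, are optimal among adaptive echo protocols. For $\lambda>\pi/2$, neither the original echo data nor uniform circuit folding admits any size-independent guarantee.

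## 1 Introduction

Data-driven quantum error mitigation learns a map from noisy to noise-free observables [1, 2]. After training, the map is applied to ordinary runs of the device, so the mitigation overhead is paid in advance. The difficulty lies in obtaining noise-free labels.

Labels have been taken from near-Clifford circuits [3], shallower Trotter circuits [4] and other fiducial processes [5]. Weak supervision has also been proposed [6]. Babukhin [1] evolves a state forward and then backward, so that the ideal output equals the known input. Training on such substitute circuits relies on the correction transferring to the target circuit. Transfer is proved for quasi-probability mitigators of circuits with Clifford entangling gates [7]. For echo data the evidence is numerical: in [1], about 88% of the tested six-spin states were improved.

Another option, used by Liao et al. [8], is to label the target circuit by zero-noise extrapolation [9]. The noise can be amplified by inserting echoes, either deterministically [10] or at random [11]. The closest analyses are the following.

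- The KIK method [12] expands the inverse square root of the echo. It has been refined by layering [13] and by virtual noise scaling [14]. The overhead derived in [14] is a power of $1/\varepsilon$, and the error bound for one spin out of $N$ carries a factor $2^{N/2}$.
- Mohammadipour and Li [15] assume exact noise scaling and weak total noise. They state a shot bound $\varepsilon^{-2-b}$, where $b>0$ depends on the amplification range.
- General lower bounds show that the cost must grow exponentially [16]. They do not determine the exponent for echo methods.

Here we construct echo-generated labels that are correct for every circuit and every initial state, and we determine their optimal cost. As in [1], there is no classical simulation, circuit simplification or learned noise model. The overhead grows more slowly than any power of $1/\varepsilon$ and does not depend on the number of qubits.

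We borrow random insertion from [11], the inverse square root from [12], training on extrapolated labels from [8], and the Poisson expansion in the number of faults from [17]. Complex analysis is used for a related deconvolution problem in [18]. To our knowledge, the insertion law, the optimal weights and the matching lower bound are new.

Section 2 fixes notation, and Section 3 explains the idea. Section 4 specifies the model and the protocol. Section 5 states the results, and Section 6 discusses their limits. All proofs are in the appendices.

## 2 Dynamics of a spin system

The example in [1] is the transverse-field Ising model
$$H=-h\sum_i\sigma^X_i-J\sum_{\langle ij\rangle}\sigma^Z_i\sigma^Z_j ,$$
with $e^{-iHt}$ replaced by a Trotter circuit. We allow any $N$-qubit circuit
$$\mathcal U=\mathcal U_D\cdots\mathcal U_1 ,$$
whose steps $\mathcal U_j$ are unitary channels. State-preparation gates may be included among the steps. The quantity of interest is the vector $\vec m_{\rm ideal}\in[-1,1]^N$ of magnetizations $\langle\sigma_i^Z\rangle$ after the noise-free circuit.

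## 3 Data generation via random echoes

A closed echo has a known label, but it does not act like the target circuit. We therefore place the echoes inside the target circuit.

Suppose that step $j$ has noise $\mathcal N_j$. Undoing and redoing this step $\nu$ times changes its noise to $\mathcal N_j^{2\nu+1}$. For a real number $s\ge1$, we draw $\nu$ from the negative binomial law of shape $1/2$:
$$\Pr(\nu)=\binom{2\nu}{\nu}\frac{(1-1/s)^\nu}{4^{\nu}\sqrt s},\qquad \mathbb E\,z^\nu=[1+(s-1)(1-z)]^{-1/2}. \tag{1}$$
The mean number of steps grows by the factor $\mathbb E(2\nu+1)=s$. This law is chosen because
$$\mathbb E\,\mathcal N_j^{2\nu+1}=[1-s(1-\mathcal N_j^{-2})]^{-1/2}. \tag{2}$$
At $s=0$ the right side equals the identity to all orders in the noise. It remains to pass from the accessible values $s\ge1$ to $s=0$ at the least cost.

## 4 Methods

### 4.1 Error model

The device implements forward and backward steps
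$$\mathcal K_j=\mathcal N_j\,\mathcal U_j,\qquad \mathcal K_j^-=\mathcal U_j^{-1}\mathcal N_j ,\qquad \mathcal N_j=e^{\mathcal L_j}, \tag{3}$$
so that $\mathcal K_j\mathcal K_j^-=\mathcal N_j^2$. Measurements are ideal, as in [1]. The channels $\mathcal N_j$ are unknown and may act on all qubits. We know only numbers $\lambda\ge1$, $p>0$ and $\sigma\in\{0,1\}$ such that, for some $\lambda_j\ge0$,
$$\|\mathcal L_j+\sigma\lambda_j\|_\diamond\le\lambda_j,\qquad \lambda_j\le p,\qquad \sum_j\lambda_j\le\lambda . \tag{4}$$

The case $\sigma=1$ covers *stochastic noise*, $\mathcal L_j=\lambda_j(\mathcal E_j-1)$ with $\mathcal E_j$ any channel. Then $\lambda$ bounds the expected number of faults. The case $\sigma=0$ covers any small generator, such as amplitude damping.

Depolarizing noise commutes with a gate on the same qubits, so the model of [1] satisfies (3) and (4) exactly. It has $\sigma=1$, $p\approx0.01$ and $\lambda\approx2.8$.

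### 4.2 Data generation

Fix a real signed measure $w$ on $[1,s_{\max}]$ with total variation $\gamma$. One training pair is produced as follows.

1. Draw a task, meaning an initial state and a circuit obeying (3) and (4), from the distribution on which the network will be used.
2. Estimate $\vec m_{\rm noisy}$ from ordinary forward runs, exactly as will be done after training.
3. Draw $s$ from $|w|/\gamma$, and draw $\nu_1,\dots,\nu_D$ independently from (1).
4. Run the circuit once with each $\mathcal K_j$ replaced by $(\mathcal K_j\mathcal K_j^-)^{\nu_j}\mathcal K_j$. Record the spins $\vec z\in\{\pm1\}^N$.
5. Store the label $\vec m_{\rm echo}=\gamma\,\mathrm{sgn}(w(s))\,\vec z$.

Let $\mathcal K(s)$ be the channel of item 4, averaged over the $\nu_j$. The mean label is the magnetization produced by the map $\int\mathcal K(s)\,w(ds)$.

### 4.3 Neural network training and use

Let $\mathcal G$ be any finite family of maps into $[-1,1]^N$. A network with $P$ parameters of $b$ bits each gives $|\mathcal G|\le2^{Pb}$. Training returns a map $\hat g\in\mathcal G$ that minimizes the empirical mean of $\|g(\vec m_{\rm noisy})-\vec m_{\rm echo}\|^2$. Afterwards, $\hat g$ is applied to data from the unmodified forward circuit.

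### 4.4 Performance metrics

The error of a network on forward evolution is
$$R(g)=\Big(\tfrac1N\,\mathbb E\,\|g(\vec m_{\rm noisy})-\vec m_{\rm ideal}\|^2\Big)^{1/2}.$$

To compare costs, we define an *echo protocol* as a procedure that accesses the gates only by running them. In each shot it does three things:

- It prepares an arbitrary state.
- It follows a walk from $0$ on $\{0,\dots,D\}$, applying $\mathcal K_j$ on a move $j-1\to j$ and $\mathcal K_j^-$ on the reverse move.
- It measures all qubits in the computational basis.

Its choices may be random and adaptive, and its classical processing is unrestricted. For a given circuit, this includes the training and use of the network in [1], and the folding methods [10–14].

Let $n^*(\lambda,\varepsilon,p)$ be the least number of shots with which an echo protocol estimates one ideal magnetization for the input $|0\cdots0\rangle$, within $\varepsilon$ and with probability at least $2/3$. It must succeed for all $N$, all $D$, and all circuits with stochastic noise obeying (3) and (4).

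The cost is governed by the function
$$T(\lambda,\varepsilon)=\min_{0<c<1/2}\frac{\pi\lambda\cot\pi c+\ln(1/\varepsilon)}{1/2-c}. \tag{5}$$
Unless stated otherwise, $0<\varepsilon\le1/2$, $T=T(\lambda,\varepsilon)$, and implied constants are absolute.

## 5 Results

### 5.1 Error mitigation in forward evolution

**Theorem 1 (labels).** Assume (3) and (4). In each case below there is a measure $w$, independent of the circuit, of its noise channels and of $N$, such that
$$\Big\|\int\mathcal K(s)\,w(ds)-\mathcal U\Big\|_\diamond\le\frac\varepsilon2 .$$

(a) If $1/T\le\delta\le1/11$ and $p\le\delta^2\lambda/(100T)$, one can take $s_{\max}\le3T/(\delta\lambda)$ and
$$\ln\frac{\gamma^2}{\varepsilon^2}\le\frac{T+14\lambda^{1/3}\ln T}{(1-\delta)^2}.$$

(b) If only $p\le0.02$, one can take $s_{\max}=2$ and $\gamma\le(e^\lambda/\varepsilon)^{O(1)}$.

The bound is in diamond norm, so it holds for every initial state and every observable of norm one. Part (b) includes the example of [1]. By Chebyshev's inequality, averaging $\lceil12\gamma^2/\varepsilon^2\rceil$ labels for one task gives a chosen magnetization within $\varepsilon$ with probability at least $2/3$.

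Training does not require this averaging, since one echo shot per example suffices.

**Theorem 2 (trained network).** Use the labels of Theorem 1, put $\Gamma=\max(\gamma,1)$, and let $0<\eta<1$. With $n\ge\Gamma^2\varepsilon^{-2}\ln(|\mathcal G|/\eta)$ independent training pairs,
$$R(\hat g)\le\min_{g\in\mathcal G}R(g)+9\varepsilon$$
with probability at least $1-\eta$.

Thus unlimited exact labels from classical simulation could improve the network by at most $9\varepsilon$.

### 5.2 Analysis of the number of shots

**Theorem 3 (optimal cost).** For every $p>0$,
$$n^*\ge\tfrac1{50}\,e^{\pi^2\lambda-8\lambda^{2/3}},\qquad \ln n^*\ge T-O(\lambda^{2/3}+\lambda^{1/3}\ln T).$$
If $p\le\lambda/(100T^3)$, random echoes attain this exponent:
$$\ln n^*=T+O(\lambda^{2/3}+\lambda^{1/3}\ln T).$$

Under that condition on $p$, Lemma 1 below gives
$$n^*=e^{(\pi^2+o(1))\lambda}\qquad(\lambda\to\infty,\ \varepsilon\text{ fixed}),$$
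$$n^*=\varepsilon^{-2}\exp\!\big[(4+o(1))\sqrt{2\lambda\ln(1/\varepsilon)}\big]\qquad(\varepsilon\to0,\ \lambda\text{ fixed}).$$
One may instead fix $\varepsilon$ and a small step error $p$, and let the circuit grow. Then $\delta=32\sqrt p$ in Theorem 1(a) gives the exponent $\pi^2\lambda\,(1+O(\sqrt p)+o(1))$.

Call an echo protocol *uniform* if each of its walks that ends at $D$ crosses all steps equally often. The protocol of [1] is uniform. So are global KIK, Layered KIK with a common folding factor, and single-block virtual noise scaling.

**Theorem 4 (uniform echoes are insufficient).** Let $\lambda>\pi/2$, $p>0$ and $0<\varepsilon<1$. No uniform echo protocol solves the estimation problem of Section 4.4 with a number of shots bounded independently of $N$.

It is known that finitely many noise levels do not determine an unrestricted response function [19]. In Theorem 4 all odd levels together fail, for actual circuits with independent bit-flip noise. The theorem concerns the worst case. It is consistent with the six-spin results of [1] and with the dimension-dependent bound of [14].

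## 6 Conclusion

Forward and backward steps suffice to generate provably correct training data at any system size. For weakly noisy steps, the best possible cost exponent is the function (5). Unlike the labels of [1], ours must be paid for in shots, and Theorem 3 shows that this is unavoidable for echo protocols.

The results have the following limits.

- They are worst-case statements with unoptimized constants. The sharp bound needs step errors far below 1%, so the example of [1] is covered only by Theorem 1(b). We report no simulations.
- Theorem 2 assumes that training finds the empirical minimum. The best error $\min_gR(g)$ depends on the features and the architecture.
- Coherent errors that the backward step undoes are invisible to echoes. Appendix B bounds the effect of such violations of (3).
- Optimality holds among echo protocols. Probabilistic error cancellation inserts correcting gates computed from a known noise model, and has the smaller overhead of about $e^{4\lambda}$ [2].

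The optimal cost for specific local Hamiltonians, which may be much lower, remains open.

## Appendix A. The cost exponent

**Lemma 1.** Let $\lambda\ge1$, $0<\varepsilon\le1/2$, $L=\ln(1/\varepsilon)$ and $Q\ge1$.

1. The minimizer in (5) satisfies $T\sin^2\pi c=\pi^2\lambda$. Also $T\ge\pi^2\lambda+2L>11$.
2. $T(Q\lambda,\varepsilon)\le QT$ and $T\le T(\lambda,\varepsilon/Q)\le T+7\lambda^{1/3}\ln Q$.
3. $T=\pi^2\lambda+O((1+L)\lambda^{1/3})$ and $T=2L+4\sqrt{2\lambda L}+O(\lambda)$.

*Proof.* The quotient in (5) diverges at both ends, and stationarity gives the identity in item 1. With $\varphi=\pi/2-\pi c$, the quotient equals $\pi(\pi\lambda\tan\varphi+L)/\varphi$. This gives the inequality in item 1.

At the minimizer, $L=\pi\lambda(\varphi\sec^2\varphi-\tan\varphi)$. This is at most $2\pi\lambda\varphi^3$ when $\varphi\le\pi/4$. Since $L\ge\ln2$, we get $\pi/\varphi\le7\lambda^{1/3}$ in all cases. Evaluating (5) at the same $c$ proves the upper bounds in item 2. The lower bound is monotonicity.

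The choice $\varphi=\lambda^{-1/3}$ gives the first formula in item 3. Finally, $\sin\pi c=\pi\sqrt{\lambda/T}$ gives
$$T/2-L=cT+\pi\lambda\cot\pi c=2\sqrt{\lambda T}+O(\lambda).$$
Hence $(\sqrt T-2\sqrt\lambda)^2=2L+O(\lambda)$, which yields the second formula. ∎

## Appendix B. Accuracy of the labels

Write $P_k(x)=e^{-x}x^k/k!$.

### B.1 The averaged circuit

**Lemma 2.** Let $p\le0.02$, $\beta=9p$ and $\alpha=\lambda(1+\beta)/\beta$. For $1\le s<1/\beta$,
$$e^{\sigma\lambda s}\mathcal K(s)=\mathcal H(s):=\sum_{k\ge0}\mathcal H_k\frac{s^k}{k!},\qquad \mathcal H_0=\mathcal U,\qquad \|\mathcal H_k\|_\diamond\le h_k:=\prod_{i=0}^{k-1}\beta(\alpha+i).$$

*Proof.* By (4), $\|\mathcal L_j\|_\diamond\le2\lambda_j$. Also $e^{4\lambda_j}-1\le4.2\lambda_j<1/s$. On the disc $|z|\le2\lambda_j$ the generating series (1) therefore converges at $e^{2z}$, and
$$e^z[1+(s-1)(1-e^{2z})]^{-1/2}=[1-s(1-e^{-2z})]^{-1/2}.$$
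Indeed, both sides are analytic, have the same square, and equal $1$ at $z=0$. Substituting $\mathcal L_j$ for $z$ proves (2).

With $\mathcal B_j=1-e^{-2\mathcal L_j}$, this gives
$$e^{\sigma\lambda_js}\,\mathbb E\,\mathcal N_j^{2\nu+1}=\exp\Big[s\big(\sigma\lambda_j+\tfrac12\mathcal B_j\big)+\sum_{n\ge2}\frac{s^n\mathcal B_j^n}{2n}\Big].$$
The coefficients satisfy
$$\|\sigma\lambda_j+\tfrac12\mathcal B_j\|_\diamond\le\lambda_j+\tfrac12(e^{4\lambda_j}-1-4\lambda_j)\le\lambda_j(1+\beta),$$
$$\tfrac12\|\mathcal B_j\|_\diamond^n\le\tfrac12(4.2\lambda_j)^n\le\lambda_j\beta^{n-1}\qquad(n\ge2).$$
The $\nu_j$ are independent, the diamond norm is submultiplicative, and $\|\mathcal U_j\|_\diamond=1$. So the Taylor coefficients of $\mathcal H$ are bounded in norm by those of
$$\exp\Big[\lambda(1+\beta)\sum_{n\ge1}\beta^{n-1}s^n/n\Big]=(1-\beta s)^{-\alpha}.\qquad∎$$

### B.2 The weights

**Lemma 3.** Let $\Lambda\ge1$, $0<\rho\le1/2$ and $\tau=T(\Lambda,\rho)$. There is a real $a\in L^2(\Lambda,\infty)$ with
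$$\|a\|_2\le\sqrt\tau\,\rho\,e^{\tau/2},\qquad \sum_{k\ge0}\Big(\int_\Lambda^\infty aP_k\,dx-\delta_{k0}\Big)^2\le\tau\rho^2 .$$

*Proof.* For a Laplace transform $G(u)=\int_{\mathbb R}e^{-ut}g(t)\,dt$, set
$$\|G\|_b^2=\frac1{2\pi}\int|G(b+iy)|^2dy=\int e^{-2bt}|g(t)|^2dt .$$
The class $H^2$ of a vertical strip or half-plane consists of the analytic functions whose line norms are bounded there. We use the Paley–Wiener theorems [20]. A function is in $H^2$ of a strip exactly when it is the transform of one $g$ with finite norm on both boundary lines. It is in $H^2(\mathrm{Re}\,u>b)$ exactly when $g$ is supported in $t\ge0$ and $\|G\|_b<\infty$.

Let $\Pi_{\ge t}$ and $\Pi_{<t}$ restrict $g$ to the indicated half-lines. For $b\le b'$,
$$\|\Pi_{\ge t}G\|_{b'}\le e^{-(b'-b)t}\|G\|_b,\qquad \|\Pi_{<t}G\|_b\le e^{(b'-b)t}\|G\|_{b'} . \tag{6}$$

*A contraction.* Let $c$ be the minimizer defining $\tau$, and let $S(u)=\exp(-\pi\Lambda\cot\pi u)$. For $0<\theta\le\pi/2$,
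$$0\le\mathrm{Re}\cot(\theta+iv)=\frac{\sin2\theta}{\cosh2v-\cos2\theta}\le\cot\theta .$$
Thus $|S|\le1$ on $0<\mathrm{Re}\,u\le1/2$. On the line $\mathrm{Re}\,u=c$,
$$|1/S|\le e^{\pi\Lambda\cot\pi c}=\rho\,e^{(1/2-c)\tau}.$$
For $G$ square integrable on this line, define
$$Y=\Pi_{\ge\tau}(G/S),\qquad V=\Pi_{<\tau}(G/S).$$
By (6),
$$\|Y\|_{1/2}\le\rho\|G\|_c,\qquad \|V\|_0\le\rho\,e^{\tau/2}\|G\|_c . \tag{7}$$
The product $SY$ is in $H^2$ of the strip $c<\mathrm{Re}\,u<1/2$. Hence
$$\|\Pi_{<0}(SY)\|_c\le\|SY\|_{1/2}\le\rho\|G\|_c .$$
So the linear equation $G=1/u+\Pi_{<0}(SY)$ is solved by a convergent Neumann series. Its solution satisfies
$$\|G\|_c\le2\|1/u\|_c=\sqrt{2/c}\le\sqrt\tau .$$
The last step uses $c\ge\tau^{-1/2}$ and $\tau>4$, both from Lemma 1.

*The transform of $a$.* For this solution, put
$$\Phi=SV=G-SY=1/u-\Pi_{\ge0}(SY).$$
The last form shows that the inverse transform of $\Phi$ is supported in $t\ge0$. The first shows that $\Phi$ is in $H^2$ of the strip $0<\mathrm{Re}\,u<c$. Therefore $\Phi\in H^2(\mathrm{Re}\,u>0)$, and (7) gives
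$$\|\Phi\|_0\le\sqrt\tau\,\rho\,e^{\tau/2},\qquad \|\Phi-1/u\|_{1/2}\le\sqrt\tau\,\rho .$$

Moreover, $e^{\Lambda/u}\Phi\in H^2(\mathrm{Re}\,u>0)$. For $\mathrm{Re}\,u\ge c$, the factor $e^{\Lambda/u}$ is bounded. For $0<\mathrm{Re}\,u<c$, the factor $e^{\Lambda/u}S$ is bounded, because $1/u-\pi\cot\pi u$ is bounded there.

The substitution $F(v)=\Phi(1/v)/v$ is an isometry of $H^2$ of the right half-plane. Hence $e^{\Lambda v}F(v)\in H^2$, and
$$F(v)=\int_\Lambda^\infty a(x)e^{-xv}dx,\qquad\|a\|_2=\|\Phi\|_0 .$$
For $|z|<1$ and $u=1/(1-z)$,
$$\sum_kz^k\Big(\int aP_k\,dx-\delta_{k0}\Big)=F(1-z)-1=u\,(\Phi(u)-1/u).$$
This last substitution is an isometry from $H^2(\mathrm{Re}\,u>1/2)$ onto the Hardy space of the disc. Parseval's identity gives the second bound of the lemma. Taking the real part of $a$ preserves both bounds. ∎

### B.3 Proof of Theorem 1

**(a)** We may take $p=\delta^2\lambda/(100T)$. Set
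$$r=1-\delta,\qquad \Lambda=\lambda/r^2,\qquad \rho=\varepsilon/T^2,\qquad X=3T/\delta,\qquad k_0=\lceil eX\rceil\le9T/\delta .$$
Lemma 1, together with $\lambda\le T/\pi^2$ and $T>11$, gives
$$\tau=T(\Lambda,\rho)\le(T+14\lambda^{1/3}\ln T)/r^2\le6T .$$
With $a$ from Lemma 3, define
$$w(ds)=\Lambda\,a(\Lambda s)\,e^{-(\Lambda-\sigma\lambda)s}ds,\qquad1\le s\le X/\Lambda .$$
Since $\Lambda-\sigma\lambda\ge\delta\Lambda$, the Cauchy–Schwarz inequality gives
$$\gamma\le\|a\|_2/\sqrt{2\delta}\le\varepsilon e^{\tau/2}.$$
This is the stated bound on $\gamma$.

The choice of $p$ gives $\beta\le0.01\delta$ and $\beta k_0\le0.81\delta\lambda$. Therefore
$$\beta(\alpha+k_0)\le\lambda(1+\delta)\le r\Lambda . \tag{8}$$
In particular $X/\Lambda<1/\beta$, so Lemma 2 applies. With $\mathcal O_k=\mathcal H_k/\Lambda^k$, it gives
$$\int\mathcal K(s)\,w(ds)=\int_\Lambda^Xa(x)\sum_k\mathcal O_kP_k(x)\,dx .$$
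Here $\mathcal O_0=\mathcal U$, and $\|\mathcal O_k\|_\diamond\le r^k$ for $k\le k_0$ by (8). We split the difference from $\mathcal U$ into three parts.

*The terms $k\le k_0$, integrated up to infinity.* By Lemma 3 their sum differs from $\mathcal U$ by at most
$$\sqrt\tau\,\rho\,(1-r^2)^{-1/2}\le\sqrt6\,\varepsilon/T<0.23\,\varepsilon .$$

*The same terms on $x>X$.* Since $\sum_kr^kP_k(x)=e^{-\delta x}$, removing them costs at most
$$\|a\|_2\,e^{-\delta X}/\sqrt{2\delta}\le\sqrt3\,\varepsilon/T<0.16\,\varepsilon .$$

*The terms $k>k_0$ on $x\le X$.* By (8), from $k_0$ onward consecutive terms $h_k\Lambda^{-k}P_k(x)$ have ratio at most $x/k_0\le1/e$. Their sum over $k>k_0$ is thus at most
$$P_{k_0}(x)\le P_{k_0}(X)\le e^{-X}(eX/k_0)^{k_0}\le e^{-X}.$$
Since $X\ge33T$, they contribute at most $\|a\|_2\sqrt X\,e^{-X}<0.01\,\varepsilon$.

The total is below $\varepsilon/2$.

**(b)** Take $p=0.02$, so that $\beta=0.18$ and $\alpha<7\lambda$. Use the nodes $s_i=1+i/d$ for $0\le i\le d$. Their Lagrange weights at $0$ satisfy $|l_i|\le\binom{2d}{d}\binom di$. Give $s_i$ the mass $l_ie^{\sigma\lambda s_i}$. Then $\gamma\le e^{2\lambda}8^d$.

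With $\omega(z)=\prod_i(z-s_i)$, Hermite's remainder formula reads
$$\mathcal H(0)-\sum_il_i\mathcal H(s_i)=\frac1{2\pi i}\oint_{|z|=5}\frac{\omega(0)}{\omega(z)}\,\mathcal H(z)\,\frac{dz}z .$$
By Lemma 2 its norm is at most $(2/3)^{d+1}10^{7\lambda}$. This is at most $\varepsilon/2$ for some $d=O(\lambda+\ln(1/\varepsilon))$. ∎

*Imperfect reversal.* Suppose that $\mathcal K_j\mathcal K_j^-=\mathcal N_j^2$ and (4) hold, but $\mathcal K_j=\mathcal N_j\mathcal V_j$ with $\sum_j\|\mathcal V_j-\mathcal U_j\|_\diamond\le\zeta$. Lemma 2 then holds with $\|\mathcal H_k\|_\diamond\le e^\zeta h_k$ and $\|\mathcal H_0-\mathcal U\|_\diamond\le e^\zeta-1$. The bias is at most $e^\zeta(1+\varepsilon/2)-1$. In particular, the model error $\zeta$ is not multiplied by $\gamma$.

## Appendix C. Training on single-shot labels

*Proof of Theorem 2.* Let $g_*$ minimize $R$, and write $R_*=R(g_*)$. For $g\in\mathcal G$, put
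$$Z_g=\tfrac1N\big(\|g-\vec m_{\rm echo}\|^2-\|g_*-\vec m_{\rm echo}\|^2\big),\qquad d^2=\tfrac1N\,\mathbb E\|g-g_*\|^2 .$$
The triangle inequality gives $d\le R(g)+R_*$.

Given the task and the features, each label component has bias at most $\varepsilon$. Hence
$$\mathbb EZ_g\ge R(g)^2-R_*^2-2\varepsilon d .$$
Factoring the difference of squares gives $|Z_g|\le8\Gamma$ and $\mathbb EZ_g^2\le16\Gamma^2d^2$.

Apply Bernstein's inequality and a union bound over $\mathcal G$. With probability at least $1-\eta$, the empirical mean of every $Z_g$ is at least
$$\mathbb EZ_g-4\sqrt2\,\varepsilon d-\tfrac{32}3\varepsilon^2 .$$
For $\hat g$ the empirical mean is at most zero. So $R=R(\hat g)$ satisfies
$$(R-R_*-7.7\varepsilon)(R+R_*)\le11\varepsilon^2 .$$
This is impossible if $R>R_*+9\varepsilon$. ∎

## Appendix D. Lower bounds

### D.1 From sequences to circuits

**Lemma 4.** Let $o_k\in[-1,1]$ satisfy $o_k\to0$ and $o_0>\varepsilon$. Put $f(x)=\sum_ko_kP_k(x)$, and let $\eta>0$. If $|f(x)|\le\eta$ for all $x\ge\lambda$, then $n^*\ge1/(50\eta^2)$. For uniform protocols, the same shot bound follows if $|f(x)|\le\eta$ only at $x=\lambda,3\lambda,5\lambda,\dots$.

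*Proof.* Use $N$ register qubits and one output qubit, and fix $D$ with $\lambda/(D-2)\le p$. Call a register string *active* if its Hamming weight is at most $K$. Let $\Pi$ project onto the active strings, with the output qubit arbitrary. We define two circuits, labelled $\pm$.

- Step $1$ is noise-free. Its unitary $U_1$ fixes $|0\rangle:=|0\cdots0\rangle$ and is Haar random on the orthogonal complement.
- Steps $2,\dots,D-1$ are identities with noise generator $\lambda\mathcal L/(D-2)$. Here $\mathcal L(\varrho)=\frac1N\sum_{i=1}^N\sigma_i^X\varrho\,\sigma_i^X-\varrho$.
- Step $D$ is noise-free and acts trivially on inactive strings. On an active string of weight $k$, it rotates the output qubit from $|0\rangle$ to magnetization $\pm o_k$. It then applies a discrete Fourier transform to the set of active strings.

The ideal output magnetizations are $\pm o_0$, so a successful protocol identifies the sign.

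Noise-free steps cancel when retraced. A walk that ends before $D$ is therefore independent of the sign. A walk that ends at $D$ implements $\mathcal U_De^{x\mathcal L}\mathcal U_1$ with $x\ge\lambda$. For a uniform protocol, $x/\lambda$ is an odd integer. Only the probabilities of active outcomes can depend on the sign.

We bound the Hellinger distance $h=\|\sqrt{P_+}-\sqrt{P_-}\|_2$ between the two outcome laws of one shot.

*The input $|0\rangle$.* Before step $D$, the register is a mixture of strings whose weight is binomial with parameters $N$ and $(1-e^{-2x/N})/2$. Let $b_k$ be the probability of weight $k$, and put
$$\mu=\sum_{k\le K}b_k,\qquad \tilde f=\sum_{k\le K}o_kb_k .$$
After the Fourier transform, an active register outcome is uniform and independent of the output bit. Hence
$$h^2\le\sum\frac{(P_+-P_-)^2}{P_++P_-}=\frac{2\tilde f^2}{\mu}.$$

For fixed $k$, we have $b_k\to P_k(x)$ uniformly in $x$ as $N\to\infty$. For $x\le N^{1/3}$ this is the Poisson approximation, and for larger $x$ both sides tend to zero. Thus $\tilde f$ is uniformly close to $f$ if first $K$ and then $N$ is large.

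For $x\le K/2$, Markov's inequality gives $\mu\ge1/2$, so $h^2\le4\tilde f^2$. For $x>K/2$, we use $|\tilde f|\le\mu$ to get $h^2\le2|\tilde f|$. This is small because $f(x)\to0$ as $x\to\infty$. We can therefore fix $K$ so that $h^2\le4.5\eta^2$ for all large $N$ and all allowed $x$.

*Other inputs.* Fix the shot number $n$ and the protocol's random seed, absorbing mixed inputs into the seed. The decision tree has at most $2^{(N+1)n}$ nodes. Each node specifies a walk and an input $c_0|0\rangle+c_1|v\rangle$, with $v$ a unit vector orthogonal to $|0\rangle$.

For a walk ending at $D$, put $E=e^{x\mathcal L}(\Pi)$. Then $0\le E\le1$, and $\mathrm{tr}\,E=\mathrm{tr}\,\Pi$ is polynomial in $N$. So $\langle U_1v|E|U_1v\rangle$ has exponentially small mean. By Lévy's concentration lemma on the sphere, it exceeds $1/N$ with probability at most $\exp(-\Omega(2^N/N^2))$. With probability $1-o(1)$ it is at most $1/N$ at every node.

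Pulled back to just after step $1$, the effects of the active outcomes sum to $E$ for either sign. By the triangle inequality, the component along $v$ changes the vector of their square-root probabilities by at most $N^{-1/2}$ in Euclidean norm. Hence $h^2\le5\eta^2$ at every node, for large $N$.

*Adaptive shots.* Suppose $1\le n<1/(50\eta^2)$. Each shot has conditional affinity $\sum\sqrt{P_+P_-}\ge1-\frac52\eta^2$. The two transcript laws then have affinity at least $1-\frac52n\eta^2$. Their total variation distance is at most $\sqrt{5n\eta^2}<1/\sqrt{10}$.

Averaged over the seed, $U_1$ and the sign, the success probability is at most $\frac12(1+1/\sqrt{10})+o(1)<\frac23$. So the protocol fails on some circuit. ∎

*Proof of Theorem 4.* Take $o_k=\mathrm{Re}\,(i\pi/2\lambda)^k$. Then $o_0=1$, and $o_k\to0$ because $\lambda>\pi/2$. The function
$$f(x)=e^{-x}\cos\frac{\pi x}{2\lambda}$$
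vanishes at every odd multiple of $\lambda$. Lemma 4 applies with every $\eta>0$. ∎

### D.2 Sequences with a small Poisson transform

Let $\chi$ be analytic on the strip $0\le\mathrm{Re}\,u\le1/2$, real on the real axis, and exponentially decaying in $|\mathrm{Im}\,u|$. For $\tau>0$, define
$$\psi(u)=e^{\pi\lambda\cot\pi u+\tau u}\chi(u),\qquad M=e^{\tau/2}\int|\chi(\tfrac12+iy)|\,dy,$$
$$o_k=\frac1M\int(1-1/u)^k\,\psi(u)\,dy,\qquad u=\tfrac12+iy .$$
On this line $|1-1/u|=1$ and $\cot\pi u=-i\tanh\pi y$. So the $o_k$ are real and bounded by $1$. They tend to zero by the Riemann–Lebesgue lemma.

Summing the Poisson series gives
$$f(x)=\frac1M\int e^{-x/u}\psi(u)\,dy .$$
For $x\ge\lambda$, the integrand is bounded in the strip by
$$\exp[\lambda\,\mathrm{Re}(\pi\cot\pi u-1/u)]\;e^{\tau\mathrm{Re}\,u}\,|\chi(u)| .$$
The first factor is bounded and tends to $1$ as $\mathrm{Re}\,u\to0$. Moving the line of integration toward the imaginary axis gives
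$$|f(x)|\le\eta:=\frac1M\int|\chi(iy)|\,dy\qquad(x\ge\lambda). \tag{9}$$
We use two choices of $\chi$, and for each we bound $o_0$ from below.

**First choice.** Take $\tau=\pi^2\lambda$ and $\chi(u)=e^{b(u-1/2)^2}$ with $b=16\lambda^{2/3}$. Then
$$\eta=e^{-\pi^2\lambda/2+4\lambda^{2/3}} .$$
Also $o_0=\mathbb E\cos\vartheta(y)$, where $y$ is a centred Gaussian of variance $1/(2b)$ and $\vartheta(y)=\pi\lambda(\pi y-\tanh\pi y)$. Since $|\vartheta|\le\pi^4\lambda|y|^3/3$,
$$o_0\ge1-\frac{\pi^8\lambda^2}{18}\cdot\frac{15}{8b^3}>\frac34 .$$
Lemma 4 gives
$$n^*\ge\tfrac1{50}\,e^{\pi^2\lambda-8\lambda^{2/3}} . \tag{10}$$

**Second choice.** Let $0<\rho\le1/2$. Take $\tau=T(\lambda,\rho)$ and $\chi(u)=1/(1+\sin2\pi u)$. On both boundary lines $|\chi|=1/\cosh2\pi y$, so $M=e^{\tau/2}/2$ and $\eta=e^{-\tau/2}$.

**Lemma 5.** For this choice, $o_0>\rho/(5\tau^3)$ whenever $\tau$ exceeds an absolute constant.

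*Proof.* Put $A=\tau/\pi$, $\ell=\pi\lambda$ and $\kappa(t)=\sqrt{A/t-1}$. By Lemma 1, $\ell=A\sin^2\theta$ with $\theta=\pi c$ at the minimizer. Therefore
$$I:=\int_0^\ell\kappa\,dt=A(\theta+\sin\theta\cos\theta)=\tau/2+\ln\rho,\qquad I\ge A\sin\theta\ge\sqrt\tau .$$

Let $\xi$ be the entire solution of the Coulomb equation
$$\xi''=(A/t-1)\,\xi,\qquad \xi(0)=0,\quad\xi'(0)=1 .$$
On $(0,A)$ it is increasing and convex, so $\xi(t)\ge t$. The function $e_0=\xi'-\kappa\xi$ starts at $1$ and satisfies $e_0'=-\kappa e_0-\kappa'\xi\ge-\kappa e_0$. Hence $\xi'\ge\kappa\xi$ on $(0,A)$. The integral of $\kappa$ over any interval of length $1/A$ is at most $2$. Integrating from $1/A$ to $\ell-1/A$ gives
$$\xi(\ell-1/A)\ge e^{I-4}/A . \tag{11}$$

The solution grows at most polynomially, since $(\xi^2+\xi'^2)'\le(A/t)(\xi^2+\xi'^2)$. For $\mathrm{Re}\,q>0$, define
$$W(q)=1+A\int_0^\infty e^{-qt}\,\frac{\xi(t)}t\,dt .$$
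Let $\hat\xi$ be the Laplace transform of $\xi$. The differential equation gives $W=(1+q^2)\hat\xi$, and differentiation gives $W'=-A\hat\xi$. Since $W(+\infty)=1$, we obtain $W(q)=e^{A\,\mathrm{arccot}\,q}$. Under the conformal map $q=\cot\pi u$ from the strip to the right half-plane, this is $e^{\tau u}$.

The function $W(q)/(1+q)^2$ is the Laplace transform of
$$z(t)=te^{-t}+A\int_0^t\frac{\xi(t')}{t'}\,(t-t')\,e^{-(t-t')}dt' .$$
At $t=\ell$ the integrand is positive. Keeping only $\ell-1/A\le t'\le\ell$ and using (11) gives
$$z(\ell)\ge e^{I-5}/(2A^3).$$

We have $\chi=(1+q^2)/(1+q)^2$, so the change of variable gives
$$\int\psi(\tfrac12+iy)\,dy=\frac1{\pi i}\int_{-i}^{i}\frac{e^{\ell q}\,W(q)}{(1+q)^2}\,dq .$$
Since $W$ is bounded on the half-plane, Laplace inversion may be performed on the imaginary axis. Extended over that whole axis, the right side equals $2z(\ell)$. On the added part $|q|>1$ we have $|W|=1$, so this part contributes at most $1/2$. Consequently
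$$o_0\ge e^{-\tau/2}(4z(\ell)-1)\ge\rho\,\big(2e^{-5}A^{-3}-e^{-I}\big).$$
Because $I\ge\sqrt\tau$, for large $\tau$ this is at least $\rho\,e^{-5}\pi^3/\tau^3>\rho/(5\tau^3)$. ∎

### D.3 Proof of Theorem 3

The first bound is (10). For the second, put $\rho=5T^3\varepsilon$.

Suppose $\rho\le1/2$. By Lemma 1, $\tau=T(\lambda,\rho)$ satisfies
$$T-7\lambda^{1/3}\ln(5T^3)\le\tau\le T .$$
If $\tau$ exceeds the constant of Lemma 5, then $o_0>\varepsilon$, and Lemma 4 with (9) gives $n^*\ge e^\tau/50$. Otherwise $\ln n^*\ge\tau-O(1)$ holds trivially.

Suppose $\rho>1/2$. Then Lemma 1 gives
$$T\le T(\lambda,\tfrac12)+7\lambda^{1/3}\ln(5T^3)=\pi^2\lambda+O(\lambda^{1/3}\ln T),$$
and (10) gives the claim.

For the matching upper bound, apply Theorem 1(a) with $\delta=1/T$ and average $\lceil12\gamma^2/\varepsilon^2\rceil$ labels. This gives $\ln n^*\le T+O(\lambda^{1/3}\ln T)$. ∎

## References

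1. D. Babukhin, Echo-evolution data generation for quantum error mitigation via neural networks, arXiv:2311.00487.
2. Z. Cai et al., Quantum error mitigation, Rev. Mod. Phys. 95, 045005 (2023).
3. P. Czarnik, A. Arrasmith, P. J. Coles and L. Cincio, Quantum 5, 592 (2021).
4. A. Zhukov and W. Pogosov, Quantum Inf. Process. 21, 93 (2022).
5. M. Liao, Y. Zhu, G. Chiribella and Y. Yang, arXiv:2311.01727.
6. S. M. A. Tousi and G. N. DeSouza, arXiv:2609.25555.
7. A. Strikis, D. Qin, Y. Chen, S. C. Benjamin and Y. Li, PRX Quantum 2, 040330 (2021).
8. H. Liao et al., Nat. Mach. Intell. 6, 1478 (2024).
9. K. Temme, S. Bravyi and J. M. Gambetta, Phys. Rev. Lett. 119, 180509 (2017); Y. Li and S. C. Benjamin, Phys. Rev. X 7, 021050 (2017).
10. T. Giurgica-Tiron, Y. Hindy, R. LaRose, A. Mari and W. J. Zeng, arXiv:2005.10921.
11. A. He, B. Nachman, W. A. de Jong and C. W. Bauer, arXiv:2003.04941.
12. I. Henao, J. P. Santos and R. Uzdin, npj Quantum Inf. 9, 120 (2023).
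13. B. Bar, J. P. Santos and R. Uzdin, npj Quantum Inf. 12, 79 (2026), arXiv:2504.12457.
14. R. Uzdin, arXiv:2601.22785.
15. P. Mohammadipour and X. Li, arXiv:2502.20673.
16. R. Takagi, S. Endo, S. Minagawa and M. Gu, arXiv:2109.04457; Y. Quek, D. Stilck França, S. Khatri, J. J. Meyer and J. Eisert, arXiv:2210.11505.
17. S. Endo, S. C. Benjamin and Y. Li, arXiv:1712.09271.
18. Y. Polyanskiy, A. T. Suresh and Y. Wu, Sample complexity of population recovery, Proc. COLT (2017).
19. A. Kumar, arXiv:2610.28705.
20. R. Paley and N. Wiener, *Fourier Transforms in the Complex Domain* (American Mathematical Society, 1934), Chapter I.
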